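\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\begin{document}
\begin{center}{\large\bf Sharp Infrared Bounds for the Energy Spectrum of Quasi-Geostrophic Turbulence}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent{\bf Abstract.}
For the forced surface quasi-geostrophic equation with Ekman damping in the plane, we prove that $E(k)\le Ck^{3}$ at all wave numbers below those of the force. The constant is explicit and depends only on the force and the damping, and the exponent is attained. Earlier bounds had exponents $-2$, $-1$ and $1$. We then treat forces of large extent. If the force, however strong, is concentrated near a set of dimension $d<5/3$, the shell-averaged spectrum is at most $Ck^{3-d}$ times the mean square force, with $C$ independent of the size of the domain and of the initial data. For flows started from rest this also holds with $d=2$, when the force is weak or consists of well separated stirrers of any strength. These exponents are optimal as well.

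\vspace{1cm}

A rapidly rotating fluid that is stirred at small scales passes part of its energy to larger scales, and the low wave number end of the spectrum records how much arrives there. Baroud, Plapp, She and Swinney \cite{BPSS} measured a $k^{-2}$ spectrum in a rotating annulus. Constantin \cite{C} proved that the surface quasi-geostrophic equation with Ekman damping obeys $E(k)\le Ck^{-2}$ below the stirring wave numbers, with a constant that contains the largest total energy reached by the flow. Tran \cite{T1} and Tran and Bowman \cite{TB} lowered this to $Ck^{-1}$, with $C$ proportional to the mean square force. In a periodic box of side $L$, Tran and Bowman also obtained a bound $Ck$. This second constant is quadratic in the total energy, so the bound per unit area carries a factor $L^2$. The lack of an estimate of the nonlinear transfer that is uniform in $L$ is identified in \cite{TB,T2} as the obstacle to going further. For the unforced inviscid equation, Tran and Dritschel \cite{TD} found a $k^5$ bound. Its prefactor grows like $t^2$, so it does not control long time averages.

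This letter contains two results. The first, (\ref{main1}), shows that the best exponent for flows of finite energy in the plane is $3$. The second, (\ref{main2}), is uniform in the size of the domain and relates the exponent to the geometry of the stirred region. In both, all constants are determined by the force and the damping. No bound on the velocity or on the energy is assumed.

The model \cite{HPGS,C} is
\begin{equation}
\partial_t\theta+\bv\cdot\nabla\theta+w_E\Lambda\theta=f,\qquad
\bv=\nabla^\perp\psi,\qquad \psi=\Lambda^{-1}\theta. \label{qg}
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$, and $w_E>0$ is the Ekman velocity. We write $\widehat\theta(\bk)=\int e^{-i\bk\cdot\bx}\theta\,d\bx$ and $k=|\bk|$, and note that $|\widehat\bv|=|\widehat\theta|$. The force may depend on time. It is smooth, bounded in $L^2\cap L^\infty$ uniformly in time, and satisfies
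$$
\widehat f(\bk,t)=0\quad\mbox{for } k<k_a .
$$
Our results are a priori estimates for solutions that are continuous in time with values in every Sobolev space $H^s$, $s\ge0$, and have integrable initial data $\theta_0$. For the global regularity theory of the equation see \cite{KNV,CaV,CTV}. In the plane the energy spectrum is
$$
E(k)=\Big\langle (2\pi)^{-2}\int_{|\bk|=k}|\widehat\bv(\bk,t)|^2\,ds\Big\rangle,
\qquad
\langle g\rangle=\limsup_{t\to\infty}\frac1t\int_0^t g(s)\,ds .
$$

We begin in the plane. The quantity to follow is the Hamiltonian $H=\|\Lambda^{-1/2}\theta\|_2^2$. Let $N=\bv\cdot\nabla\theta$ and $\bp'=\bk-\bp$. Symmetrizing in $\bp$ and $\bp'$ gives $\widehat N(\bk)=(2\pi)^{-2}\int b(\bp,\bp')\widehat\theta(\bp)\widehat\theta(\bp')\,d\bp$, where
\begin{equation}
b(\bp,\bp')=-\frac{\bp^\perp\cdot\bp'}{2}\Big(\frac1p-\frac1{p'}\Big)
=-\frac{(\bp^\perp\cdot\bk)\,\big((\bp'-\bp)\cdot\bk\big)}{2pp'(p+p')}. \label{sym}
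\end{equation}
This cancellation is well known. It underlies Resnick's weak formulation \cite{R} and the inviscid bound of \cite{TD}. Since $|\bp^\perp\cdot\bk|=|\bp'^\perp\cdot\bk|\le k\sqrt{pp'}$, we have $|b|\le k^2/(2\sqrt{pp'})$, and the Schwarz inequality yields
\begin{equation}
|\widehat N(\bk,t)|\le \tfrac12k^2H(t). \label{Nhat}
\end{equation}
For $k<k_a$ there is no force, so
\begin{equation}
|\widehat\theta(\bk,t)|\le e^{-w_Ekt}\|\theta_0\|_1+\frac{k^2}{2}\int_0^te^{-w_Ek(t-s)}H(s)\,ds. \label{duh}
\end{equation}
The Hamiltonian is finite on bounded time intervals, because $\widehat\theta_0$ is bounded and $|\widehat N|\le k\|\theta\|_2^2$. To bound it for all time, multiply (\ref{qg}) by $\psi$. As $\bv\cdot\nabla\psi=0$, the nonlinear term drops out and
\begin{equation}
\frac{dH}{dt}+w_E\|\theta\|_2^2\le w_E\,\cE,\qquad
\cE=w_E^{-2}\sup_t\|\Lambda^{-1}f\|_2^2 . \label{Hbal}
\end{equation}
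We close (\ref{duh}) and (\ref{Hbal}) by Schonbek's Fourier splitting \cite{S}, which was applied to this equation in \cite{CW}, and with small forces in \cite{D}. For $0<K\le k_a$, let $H_K$ be the part of $H$ carried by $k<K$. Then $\|\theta\|_2^2\ge K(H-H_K)$, and hence
\begin{equation}
\frac{dH}{dt}+w_EKH\le w_EKH_K+w_E\,\cE. \label{split}
\end{equation}
Let $X$ be the maximum of $H$ on a finite interval $[0,t_1]$. By (\ref{duh}) and (\ref{split}),
$$
X\le H(0)+\frac{k_a\|\theta_0\|_1^2}{\pi}+\frac{K^3X^2}{12\pi w_E^2}+\frac{\cE}{K}.
$$
If $X\ge w_E^2k_a^{-3}$, we may take $K^3=w_E^2/X$. The third term is then $X/(12\pi)$ and the fourth is a multiple of $X^{1/3}$. Thus $X$ is bounded independently of $t_1$, and $\overline H=\limsup_{t\to\infty}H(t)$ is finite. Now (\ref{duh}) gives
\begin{equation}
\limsup_{t\to\infty}|\widehat\theta(\bk,t)|\le \frac{k\overline H}{2w_E}\qquad(0<k<k_a). \label{mode}
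\end{equation}
Fatou's lemma and (\ref{split}) remove the initial data:
$$
\overline H\le\frac{K^3\overline H^2}{24\pi w_E^2}+\frac{\cE}{K}.
$$
With $K=\min\{k_a,(12\pi w_E^2/\overline H)^{1/3}\}$ this reads $\overline H\le2\cE/K$. So either $\overline H\le 2\cE/k_a$ or $\overline H^2\le 2\cE^3/(3\pi w_E^2)$. In both cases
\begin{equation}
\overline H\le 2\,\cE\,\ell_*,\qquad
\ell_*=\max\Big\{\frac1{k_a},\frac{\sqrt{\cE}}{4w_E}\Big\}. \label{Hbound}
\end{equation}
Inserting this in (\ref{mode}) and integrating over the circle, we reach the first result: {\it every solution in the plane satisfies}
\begin{equation}
E(k)\le\frac{\cE^2\ell_*^2}{2\pi w_E^2}\,k^3\qquad\mbox{\it for all } 0<k<k_a. \label{main1}
\end{equation}
The total energy, which is bounded in \cite{C} only after adding an infrared cutoff, needs no cutoff. Indeed, the energy balance and the inequality $\|\theta\|_2^4\le H\|\Lambda^{1/2}\theta\|_2^2$ give
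$\limsup_{t\to\infty}\|\theta\|_2^2\le w_E^{-1}\overline H^{1/2}\sup_t\|\Lambda^{-1/2}f\|_2$.

The exponent in (\ref{main1}) cannot be raised. From here on we use units in which $w_E=k_a=1$. Take a real function $\Theta$ with $\widehat\Theta$ smooth, supported in $1<p<2$, and such that
$$
Q=\int p_1p_2\,p^{-3}|\widehat\Theta(\bp)|^2\,d\bp\ne0 .
$$
Let $f=\epsilon\Lambda\Theta$ with $\epsilon$ small, let $\theta$ be any solution, and put $u=\theta-\epsilon\Theta$. In this paragraph constants depend on $\Theta$. By (\ref{Hbound}), $\overline H\le C\epsilon^2$. Since $\partial_tu+\Lambda u=-N$ and $\int N\psi=0$, estimate (\ref{Nhat}) gives
$$
\frac{d}{dt}\|\Lambda^{-1/2}u\|_2^2+2\|u\|_2^2=2\epsilon\int N\,\Lambda^{-1}\Theta\le C\epsilon H .
$$
For $k<1$ we have $\widehat u=\widehat\theta$, and by (\ref{mode}) these modes eventually contribute at most $C\epsilon^4$ to $\|\Lambda^{-1/2}u\|_2^2$. Splitting at $K=1$ therefore yields $\limsup\|\Lambda^{-1/2}u\|_2^2\le C\epsilon^3$. Let $N_\Theta$ be the nonlinear term evaluated at $\Theta$. The bound on $b$ gives $\limsup|\widehat N-\epsilon^2\widehat N_\Theta|\le C\epsilon^{5/2}k^2$, so that
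$$
\limsup_{t\to\infty}\big|\widehat\theta(\bk,t)+\epsilon^2k^{-1}\widehat N_\Theta(\bk)\big|\le C\epsilon^{5/2}k\qquad(0<k<1).
$$
On the other hand, by (\ref{sym}),
$$
\widehat N_\Theta(\bk)=\frac1{8\pi^2}\int\frac{(\bp^\perp\cdot\bk)(\bp\cdot\bk)}{p^3}|\widehat\Theta(\bp)|^2\,d\bp+O(k^3).
$$
The quadratic form on the right equals $-Qk^2/(8\pi^2)$ at $\bk=(k,0)$, so its modulus is at least $ck^2$ in a fixed sector. Hence, for small fixed $\epsilon$, every solution has $E(k)\ge c\epsilon^4k^3$ for all small $k$. This matches (\ref{main1}) in both $k$ and $\epsilon$.

We turn to forces of large extent. The constant in (\ref{main1}) is superlinear in $\cE$, so the bound per unit of forcing is lost when the stirred region is enlarged at fixed intensity. We need a bound that is linear in $\|f\|_2^2$. The domain is now either the plane or a periodic square of side $L$. In the square, $\theta$ and $f$ have mean zero, distances are periodic, and $H$ is bounded in time by (\ref{Hbal}) and the Poincar\'e inequality. The letters $c$ and $C$ denote positive absolute constants unless we say otherwise. We measure the strength and the concentration of the force by
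$$
G=\sup_{\bx,t}|f|,\qquad \sigma(r)=\sup_{\bx_0,t}\int_{|\bx-\bx_0|<r}|f|^2\,d\bx,
\qquad \sigma(\infty)=\sup_t\|f\|_2^2 .
$$

As in \cite{C}, we use a Littlewood-Paley spectrum. Wave numbers $k,q,q',K$ now range over the powers of $2$. Fix a smooth $\varphi\ge0$, supported in $[\frac12,2]$, with $\sum_q\varphi(s/q)^2=1$ for $s>0$. Set $\Delta_q=\varphi(\Lambda/q)$ and $\theta_q=\Delta_q\theta$. Then $\theta=\sum_q\Delta_q\theta_q$ and $\|\bv\|_2^2=\sum_q\|\theta_q\|_2^2$, and we define
$$
E_{LP}(k)=k^{-1}\langle\|\theta_k\|_2^2\rangle .
$$
We write $T_q$ for any Fourier multiplier whose symbol is the dilate by $q$ of a fixed smooth function supported in $\frac14\le|\bk|\le4$. Its kernel decays rapidly at scale $1/q$, and in particular is bounded by $C\Gamma_q$, where $\Gamma_q(\by)=q^2(1+q|\by|)^{-8}$. Differentiating the symbol shows that the kernel of $e^{-t\Lambda}T_q$ has $L^1$ norm at most $Ce^{-qt/8}$.

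We localize with the weights
$$
\omega(\bx)=(1+|\bx-\bx_0|/r)^{-4},\qquad 1\le r\le\infty,
$$
and the norms
$$
\|F\|_\omega^2=\int\omega|F|^2,\qquad
\|F\|_{j,r}^j=\sup_{\bx_0}\int\omega|F|^j\quad(j=1,2).
$$
Uniformly local estimates were used in \cite{L,AB} to construct nondecaying solutions of the unforced equation. The norms $\|\cdot\|_{j,r}$ are translation invariant, so convolution with any integrable kernel is bounded in them. Covering the domain by balls of radius $r$ gives $\|f\|_{2,r}^2\le C\sigma(r)$. Both $\eta=\omega$ and $\eta=\omega^{1/2}$ satisfy
$$
|\eta(\bx-\by)-\eta(\bx)|\le 4\,\frac{|\by|}{r}\Big(1+\frac{|\by|}r\Big)^3\eta(\bx).
$$
Consequently, when $qr\ge1$, convolution with $\Gamma_q$ is bounded on $L^1(\omega)$ and $L^2(\omega)$, and
\begin{equation}
\|T_qF\|_\omega\le C\|F\|_\omega,\qquad
\big|[T_q,\eta]F\big|\le\frac{C}{qr}\,\eta\;(\Gamma_q*|F|). \label{comm}
\end{equation}
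If $qr\ge1$ and $\widehat F$ is supported in $|\bk|\le2q$, then $|F|\le C\Gamma_q*|F|$, which gives
\begin{equation}
\|F\|_\infty^j\le Cq^2\|F\|_{j,r}^j . \label{bern}
\end{equation}
In the square this holds for $F$ of mean zero: such an $F$ vanishes unless $qL\ge\pi$, and in that case the periodization of $\Gamma_q$ is at most $C\Gamma_q$, evaluated at the periodic distance.

Two cases will be treated together. In case A the initial data are arbitrary, and $\overline g$ means $\limsup_{t\to\infty}g(t)$. In case B the flow starts from rest, and $\overline g$ means the supremum of $g$ over a finite interval $[0,t_1]$. In either case, $g'+ag\le h$ with $a>0$ implies $\overline g\le\overline h/a$, provided that $g(0)=0$ in case B. The bounds
\begin{equation}
\|\theta_q\|_2\le Cq^{1/2}H^{1/2},\qquad\|\theta_q\|_\infty\le Cq^{3/2}H^{1/2} \label{dom}
\end{equation}
allow us to move the bar inside sums of these norms over small $q$.

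Fix a dyadic length $\ell\ge2$, put $K=1/\ell$, and let $\ell\le r\le\infty$. With $z_q=\Lambda^{-1/2}\theta_q$, define
$$
I(t,\bx_0)=\sum_{q>K}\|z_q\|_\omega^2,\qquad
\cH(\ell,r)=\overline{\sup_{\bx_0}I},\qquad
m(\ell)=\sum_{k\le K}\overline{\|\theta_k\|_\infty}.
$$
Thus $\cH$ is the local Hamiltonian of the small scales and $m$ is the amplitude of the large scales. Since $I\le H$, both are finite, and $\cH$ is nondecreasing in $\ell$ and in $r$. By (\ref{comm}) and (\ref{bern}), for $q>K$,
\begin{equation}
c\,q\|z_q\|_\omega^2\le\|\theta_q\|_\omega^2\le Cq\|z_q\|_\omega^2,\qquad
\|\theta_q\|_\infty\le Cq^{3/2}\big(\sup_{\bx_0}I\big)^{1/2}. \label{high}
\end{equation}
We will estimate in turn the large scales, the maximum of $\theta$, and $\cH$.

First, the large scales are controlled by $\cH$ as soon as $m$ is small. Let
$$
J=\cH(\ell,r)+\sum_{k\le K}k^{-1}\overline{\|\theta_k\|_{2,r}^2}.
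$$
This is finite. In the plane, (\ref{duh}) gives $\overline{\|\theta_k\|_2^2}\le Ck^4\overline H^2$, and in the square the sum has finitely many nonzero terms. For every $q$ we have $\overline{\|\theta_q\|_{2,r}^2}\le CqJ$. Fix $k\le K$ and split $\Delta_kN$ into the interactions of $\Delta_q\theta_q$ with $\Delta_{q'}\theta_{q'}$, using the symmetric symbol (\ref{sym}).

A pair with $\frac14\le q/q'\le4$ contributes only if $q,q'\ge k/32$. After the two factors of $\bk$ are removed from (\ref{sym}), what remains is smooth for $\bp,\bp'\ne0$ and homogeneous of degree $-1$. The interaction therefore has the form $\sum_{i,j}\partial_i\partial_j\tau_{ij}$, with
$$
|\tau|\le \frac Cq(\Gamma_q*|\theta_q|)(\Gamma_{q'}*|\theta_{q'}|)
\le \frac Cq\,\Gamma_q*|\theta_q|^2+\frac C{q'}\,\Gamma_{q'}*|\theta_{q'}|^2 .
$$
We integrate against $\omega$ and sum over the pairs. For blocks above $K$ we keep the center $\bx_0$ fixed and use (\ref{high}), and for the others we use translation invariance. These pairs contribute at most $Ck^2J$ to $\overline{\|\Delta_kN\|_{1,r}}$.

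A pair with $q'\le q/8$ contributes only if $k/4\le q\le4k$. Its interaction is the divergence of a sum of products $(T_q\theta_q)(T_{q'}\theta_{q'})$. These pairs, and their mirror images, contribute at most
$$
Ck\sum_{k/4\le q\le4k}(qJ)^{1/2}\sum_{q'\le q/8}(q'J)^{1/2}\le Ck^2J .
$$

Since $\Delta_kf=0$, Duhamel's formula now gives $\overline{\|\theta_k\|_{1,r}}\le CkJ$. Because $\|\theta_k\|_{2,r}^2\le\|\theta_k\|_\infty\|\theta_k\|_{1,r}$, it follows that $J\le\cH+CmJ$. If $m(\ell)$ is below an absolute constant, then $J\le2\cH$, and
\begin{equation}
\overline{\|\theta_k\|_{1,r}}\le Ck\,\cH(\ell,r)\quad(k\le K),\qquad
m(\ell)\le CK^3\cH(\ell,r). \label{low}
\end{equation}
The last bound comes from (\ref{bern}) with $q=K$. For the same reason $J\le 2\cH$ gives
\begin{equation}
\overline{U^2}\le CK\,\cH(\ell,r),\qquad\mbox{where } U(t)=\sum_{k\le K}\|\theta_k\|_{2,r}. \label{U}
\end{equation}

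Second, we bound the maximum. Let $\beta\ge1$ be an absolute constant, to be fixed below, and set
\begin{equation}
R(\ell)=\beta\ell(1+G\ell)^{1/5},\qquad
\delta(\ell)=m(\ell)+\ell^{-3}\cH(\ell,R(\ell)). \label{R}
\end{equation}
Suppose that $\delta(\ell)\le\delta_0\le1$, and let $M(t)=\|\theta\|_\infty$. We argue at an extremum, as in \cite{CC,CV}. The kernel $(2\pi|\by|^3)^{-1}$ of $\Lambda$ is at least $\rho^{-1}$ times the Poisson kernel of $e^{-\rho\Lambda}$, for every $\rho>0$. So at a maximum point of $\theta$ we have $\Lambda\theta\ge\rho^{-1}(\theta-e^{-\rho\Lambda}\theta)$, and the reverse holds at a minimum point. Hence, for almost every $t$,
$$
M'+\rho^{-1}M\le G+\rho^{-1}\|e^{-\rho\Lambda}\theta\|_\infty .
$$
By (\ref{high}) with $r=R(\ell)$,
$$
\overline M\le\rho G+Cm+C\sum_{q>K}e^{-\rho q/8}q^{3/2}\ell^{3/2}
\le\rho G+C+C(\ell/\rho)^{3/2}.
$$
The choice $\rho=\ell(1+G\ell)^{-2/5}$ gives
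\begin{equation}
\overline M\le C(1+G\ell)^{3/5}. \label{M}
\end{equation}
The quantity that will matter is $Y(t)=\sum_{q>K}q^{-1}\|\theta_q\|_\infty$, the size of the small scale stream function. Each term is at most $CM/q$, and also at most $Cq^{1/2}(\sup_{\bx_0} I)^{1/2}$. Summing the smaller of the two gives $Y\le C(M\sup_{\bx_0} I)^{1/3}$, and therefore
\begin{equation}
\overline Y\le C\delta_0^{1/3}\ell(1+G\ell)^{1/5}\le C\delta_0^{1/3}R(\ell). \label{Y}
\end{equation}

Third, we localize the balance (\ref{Hbal}). We continue to assume $\delta(\ell)\le\delta_0$, and take any $r$ with $R(\ell)\le r\le\infty$. Put
$$
A_q=\Lambda^{-1/2}\Delta_q,\qquad \Psi=\sum_{q>K}A_q(\omega z_q),\qquad
D=\sum_{q>K}\|\theta_q\|_\omega^2 .
$$
Then $D\ge cKI$ by (\ref{high}), and
\begin{equation}
\frac12\frac{dI}{dt}+\sum_{q>K}\int\omega z_q\Lambda z_q
=\sum_{q>K}\int\omega z_qA_qf+\int\theta\,\bv\cdot\nabla\Psi. \label{local}
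\end{equation}
Choose a self-adjoint operator $P_q=q^{1/2}T_q$ that agrees with $\Lambda^{1/2}$ on the $q$-th shell. By (\ref{comm}) and (\ref{high}),
$$
\int\omega z_q\Lambda z_q=\|\theta_q\|_\omega^2+\int\theta_q[P_q,\omega]z_q
\ge\Big(1-\frac C{qr}\Big)\|\theta_q\|_\omega^2 .
$$
Since $qr\ge\beta$, we can fix $\beta$ so that the dissipation in (\ref{local}) is at least $D/2$. In the forcing term only $q\ge1$ occur, so that term is at most
$$
C\sum_{q\ge1}q^{-1}\|\theta_q\|_\omega\|f\|_\omega\le C(D\sigma(r))^{1/2}.
$$
For the nonlinear term, let $\psi_<=\sum_{k\le K}\Lambda^{-1}\Delta_k\theta_k$. Since $\sum_{q>K}A_qz_q=\psi-\psi_<$,
$$
\nabla\Psi=\omega\nabla\psi-\omega\nabla\psi_<+\sum_{q>K}[\nabla A_q,\omega]z_q .
$$
The first term is orthogonal to $\bv$ at every point. As $\nabla A_q=q^{1/2}T_q$, the $q$-th commutator is at most $C\omega(qr)^{-1}\|\theta_q\|_\infty$. Thus
\begin{equation}
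\Big|\int\theta\,\bv\cdot\nabla\Psi\Big|\le
C\Big(\sum_{k\le K}\|\theta_k\|_\infty+\frac Yr\Big)\|\theta\|_\omega\|\bv\|_\omega. \label{flux}
\end{equation}
Both $\theta$ and $\bv$ have the form $\sum_qT_q\theta_q$. The blocks $q\le K$ contribute at most $CU$ to their weighted norms. For the rest, write
$$
\omega^{1/2}\sum_{q>K}T_q\theta_q=\sum_{q>K}T_q(\omega^{1/2}\theta_q)-\sum_{q>K}[T_q,\omega^{1/2}]\theta_q .
$$
Each sum on the right has $L^2$ norm at most $CD^{1/2}$: the first because the Fourier supports have bounded overlap, the second by (\ref{comm}) and the Schwarz inequality. So $\|\theta\|_\omega\|\bv\|_\omega\le C(D+U^2)$. By (\ref{Y}), the bracket in (\ref{flux}) is at most $C\delta_0^{1/3}$, for all large $t$ in case A and for all $t\le t_1$ in case B. For small $\delta_0$ we may absorb the terms containing $D$, and (\ref{local}) becomes
$$
\frac{dI}{dt}+cKI\le C\sigma(r)+C\delta_0^{1/3}U^2 .
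$$
The right side does not depend on $\bx_0$, and $I\le H$. Integrating in time and using (\ref{U}) gives $\cH\le C\ell\sigma(r)+C\delta_0^{1/3}\cH$. We now fix $\delta_0$, an absolute constant, small enough for this last term to be absorbed and for (\ref{low}) to apply. We have shown that $\delta(\ell)\le\delta_0$ implies
\begin{equation}
\cH(\ell,r)\le C\ell\,\sigma(r)\quad\mbox{for } r\ge R(\ell),\qquad
\delta(\ell)\le C_1\ell^{-2}\sigma(R(\ell)). \label{improve}
\end{equation}
The second inequality follows from the first and (\ref{low}).

It remains to remove the assumption $\delta(\ell)\le\delta_0$. We replace it by a condition on the force alone,
\begin{equation}
\sigma(R(\lambda))\le c_*\lambda^2, \label{cond}
\end{equation}
where $c_*$ is an absolute constant with $C_1c_*\le\delta_0/2$.

In case B, suppose that (\ref{cond}) holds for $\lambda=\ell$. The number $\delta(\ell)$ is a continuous function of $t_1$ that vanishes at $t_1=0$. By (\ref{improve}) it cannot lie in $(\delta_0/2,\delta_0]$. It therefore stays below $\delta_0$ for all time.

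In case A, suppose that (\ref{cond}) holds for all dyadic $\lambda\ge\ell$. We descend from large scales to small ones, in the manner of Avellaneda and Lin \cite{AL}. By (\ref{dom}),
$$
\delta(\lambda)\le C\lambda^{-3/2}\overline H^{1/2}+\lambda^{-3}\overline H,
$$
so $\delta(\lambda)\le\delta_0$ for some large $\lambda\ge\ell$. This starting scale may depend on $L$ and on the total force, but it enters no estimate. Monotonicity gives $\cH(\lambda,R(\lambda))\le8\lambda^3\delta(2\lambda)$. Also $m(\lambda)-m(2\lambda)$ consists of the single block $q=1/\lambda$, which is bounded by (\ref{high}) at the length $2\lambda$. Hence
$$
\delta(\lambda)\le C_2\big(\delta(2\lambda)+\delta(2\lambda)^{1/2}\big).
$$
Decrease $c_*$ so that $C_2(C_1c_*+\sqrt{C_1c_*})\le\delta_0$. If $\lambda\ge\ell$ and $\delta(2\lambda)\le\delta_0$, then $\delta(2\lambda)\le C_1c_*$ by (\ref{improve}), and so $\delta(\lambda)\le\delta_0$. After finitely many steps we reach $\delta(\ell)\le\delta_0$.

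In both cases (\ref{low}), (\ref{M}) and (\ref{improve}) are now available. For $k\le1/\ell$ we use them twice: with $r=R(\ell)+1/k$, together with (\ref{bern}), and with $r=\infty$. This gives
$$
\overline{\|\theta_k\|_\infty}\le C\ell k^3\sigma(R(\ell)+1/k),\qquad
\overline{\|\theta_k\|_1}\le C\ell k\,\sigma(\infty).
$$
The product bounds $\overline{\|\theta_k\|_2^2}$, and we obtain the second result. {\it Let $\ell\ge2$ be dyadic, and let $R$ be given by (\ref{R}). Assume either that (\ref{cond}) holds for all dyadic $\lambda\ge\ell$, or that it holds for $\lambda=\ell$ and $\theta_0=0$. Then, in the plane and in every periodic square, $\limsup_{t\to\infty}\|\theta\|_\infty\le C(1+G\ell)^{3/5}$ and}
\begin{equation}
E_{LP}(k)\le C\ell^2\,\sigma\big(R(\ell)+1/k\big)\,k^3\,\sup_t\|f\|_2^2
\qquad\mbox{\it for } k\le1/\ell, \label{main2}
\end{equation}
{\it where $C$ is an absolute constant.} In the square, dividing by $L^2$ gives the same inequality between the spectrum per unit area and the mean square force. For $k>1/\ell$ one has the bound $E_{LP}(k)\le k^{-1}\sup_t\|f\|_2^2$ of \cite{TB}, which is the time average of (\ref{Hbal}).

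The condition (\ref{cond}) does not require a weak force. Suppose that
\begin{equation}
\sigma(r)\le\sigma_0r^d\quad\mbox{for } r\ge1, \label{dim}
\end{equation}
which is how a force concentrated near a set of dimension $d$ behaves. Since $R(\lambda)\le\beta(1+G)^{1/5}\lambda^{6/5}$, condition (\ref{cond}) holds for all large $\lambda$ whenever $d<5/3$. {\it For $0\le d<5/3$, and for all values of $G$ and $\sigma_0$, every solution therefore satisfies}
\begin{equation}
E_{LP}(k)\le C(d,G,\sigma_0)\,k^{3-d}\,\sup_t\|f\|_2^2\qquad(k\le1). \label{law}
\end{equation}
The bound on $\|\theta\|_\infty$ likewise depends only on $d$, $G$ and $\sigma_0$, whereas the usual maximum principle gives one proportional to $GL$. Localized stirring has $d=0$ and gives $k^3$ again. Stirring along a line or a ring of any length has $d=1$ and gives $k^2$.

Every bounded force satisfies (\ref{dim}) with $d=2$ and $\sigma_0=\pi G^2$. For flows started from rest, (\ref{law}) thus holds with $d=2$ as soon as (\ref{cond}) holds at a single scale $\ell$, with a constant that depends on $G$ and $\ell$. This is so, with $\ell=2$, if $G$ is below an absolute constant. It is also so for an array of any number of strong stirrers,
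$$
f=\sum_jf_j(\bx-\bx_j,t),\qquad |f_j(\bx,t)|\le g(1+|\bx|)^{-3},
$$
whose centers are at least $s\ge1$ apart. Here $G\le Cg$ and $\sigma(s)\le Cg^2$. We may take $\ell$ to be a large multiple of $1+g$, and (\ref{cond}) then holds if $s\ge C(1+g)^{7/5}$. For these forces the bound $Ck$ of \cite{TB} holds without the factor $L^2$.

The exponent $3-d$ is optimal for each $d\in[0,2]$. Take a dyadic $k\le\frac12$ and $L=2\pi/k$. Let $\bp=(1,1)$, $\bp'=(1,1+k)$ and $\gamma=1/p-1/p'$, so that $ck\le\gamma\le k$. For $0<a\le1$ consider
$$
\theta_s=a\cos(\bp\cdot\bx)+a\cos(\bp'\cdot\bx)-\tfrac12a^2\gamma\cos(kx_2).
$$
The first two modes produce the nonlinear term
$$
\tfrac12a^2k\gamma\big[\cos(kx_2)-\cos((\bp+\bp')\cdot\bx)\big],
$$
whose first part is cancelled by the damping of the third mode. All other terms in $f=\bv_s\cdot\nabla\theta_s+\Lambda\theta_s$ have first wave vector component $\pm1$ or $\pm2$. So $\theta_s$ is an exact steady solution, for a force with spectrum in $1\le|\bk|\le4$ and with $|f|\le Ca$. Choose $a^2=\epsilon k^{2-d}$, with $\epsilon$ a small absolute constant. Then $G\le C\sqrt\epsilon$ and $\sigma(r)\le Ca^2\min\{r,L\}^2\le C\epsilon r^d$, uniformly in $k$, while
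$$
E_{LP}(k)=\frac{a^4\gamma^2L^2}{8k}\ge c\,\epsilon\,k^{3-d}\|f\|_2^2 .
$$
Every solution with this force has the same spectrum, including the one that starts from rest. Indeed, $\|\bv_s\|_\infty\le\frac12$ for small $\epsilon$, and the difference $u=\theta-\theta_s$ obeys
$$
\frac12\frac d{dt}\|\Lambda^{-1/2}u\|_2^2+\|u\|_2^2
=\int u\,\bv_s\cdot\nabla\Lambda^{-1}u\le\frac12\|u\|_2^2 .
$$

The estimates rest on two features of the equation. The small scales drive the large ones through two derivatives of a stress, and the size of that stress is the Hamiltonian density. In addition, the Hamiltonian is transported in space at a rate set by the stream function, which the maximum principle controls. The second feature is what replaces the size of the box by the length $R(\ell)$. The threshold $5/3$ comes from the power $6/5$ in $R(\ell)$, and we do not know whether it is optimal. For strong forces with $d\ge5/3$, in particular for strong stirring that fills the box evenly, (\ref{cond}) can fail at every scale independent of $L$. In that case we have not improved on $k^{-1}$ uniformly in $L$.

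To conclude, the infrared spectrum of a finite energy flow in the plane is at most of order $k^3$, and this order occurs. For stirring of dimension $d<5/3$ and arbitrary strength, the optimal order is $k^{3-d}$, uniformly in the size of the domain. For such forces a range with a negative spectral slope can extend, at an amplitude proportional to the mean square force, only down to a wave number fixed by the local intensity and geometry of the stirring, however large the container.

\end{document}
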